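# A short proof of small-data global existence for Kolmogorov's two-equation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the global existence theorem of Kosewski and Kubica. We freeze the viscosity $b/\omega$ at the quotient of the current spatial means of $b$ and $\omega$. Since $H^2$ is an algebra, every error term is then a small multiple of the dissipation. The same estimate gives local existence, so no existence theorem for the model is quoted.

## 1. Results

### The theorem

Let $\Omega=\prod_{i=1}^3(0,L_i)$. All functions are periodic on $\Omega$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Omega)$. For positive coefficients $\nu_0,\kappa_1,\dots,\kappa_4$, with $\kappa:=\kappa_2$, consider

$$
\begin{aligned}
v_t+v\cdot\nabla v-2\nu_0\operatorname{div}(\mu Dv)&=-\nabla p,\qquad \operatorname{div}v=0,\qquad \textstyle\int_\Omega v=0,\\
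\omega_t+v\cdot\nabla\omega-\kappa_1\operatorname{div}(\mu\nabla\omega)&=-\kappa\omega^2,\\
b_t+v\cdot\nabla b-\kappa_3\operatorname{div}(\mu\nabla b)&=-b\omega+\kappa_4\mu|Dv|^2 .
\end{aligned}\tag{1}
$$

Here $\mu=b/\omega$, and $Dv$ is the symmetric part of $\nabla v$. Write $U=(v,\omega,b)$. A *solution on $[0,T)$* is a function

$$U\in L^2_{\rm loc}([0,T);H^3)\cap H^1_{\rm loc}([0,T);H^1)$$

that satisfies (1) weakly for almost every $t$, with divergence-free, mean-zero test functions in the first equation. This is the class $\mathcal X(T)$ of [1]. The initial value $U_0=(v_0,\omega_0,b_0)\in H^2$ is assumed to satisfy

$$
\operatorname{div}v_0=0,\qquad \textstyle\int_\Omega v_0=0,\qquad 0<\omega_{\min}\le\omega_0\le\omega_{\max},\qquad 0<b_{\min}\le b_0. \tag{2}
$$

Define

$$
\omega_-(t)=\frac{\omega_{\min}}{1+\kappa\omega_{\min}t},\qquad
\omega_+(t)=\frac{\omega_{\max}}{1+\kappa\omega_{\max}t},\qquad
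b_-(t)=\frac{b_{\min}}{(1+\kappa\omega_{\max}t)^{1/\kappa}},
$$

$$
\mu_-=\frac{b_-}{\omega_+},\qquad \rho_-=\min\{\omega_-,b_-\},\qquad M(t)=\int_0^t\mu_-(s)\,ds .
$$

Let $C_p$ be the $L^2$ Poincaré constant of $\Omega$. For $\kappa>\frac12$, the hypothesis of [1] uses the functions

$$
y(t)=\|\Delta U_0\|\,e^{-M(t)/(2C_p^2)},\qquad
\beta(t)=\frac{\|b_0\|_{L^1}+\frac12\|v_0\|^2(1+I_\infty)}{(1+\kappa\omega_{\min}t)^{1/\kappa}},
$$

where

$$
I_\infty=\Gamma\Big(\frac{2\kappa}{2\kappa-1}\Big)\Big(\frac{\omega_{\min}}{\omega_{\max}}\Big)^{\min\{1,1/\kappa\}}\Big(\frac{(2\kappa-1)e^q}{q}\Big)^{\frac1{2\kappa-1}},\qquad q=\frac{2b_{\min}}{C_p^2\omega_{\max}^2},
$$

and

$$
\begin{aligned}
Z_0={}&\beta+\big(\|v_0\|^2e^{-2M/C_p^2}+\beta^2\big)^{1/4}y^{1/2}
+\Big(1+\frac{1+\beta}{\omega_-}+\frac{\beta}{\omega_-^2}\Big)y\\
&+\Big(\frac1{\omega_-}+\frac{1+\beta}{\omega_-^2}+\frac\beta{\omega_-^3}\Big)y^2
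+\Big(\frac1{\omega_-^2}+\frac1{\omega_-^3}\Big)y^3 .
\end{aligned}
$$

In [1], $\mu_-$, $\beta$ and $y^2$ are called $\mu^t_{\min}$, $b_{\max}(t)$ and $Y_2(t)$.

**Theorem A** (the main theorem of [1]). *Let $\kappa>\frac12$. There is a constant $C_*$, depending only on $\Omega$ and the coefficients, with the following property. If $T\in(0,\infty]$, the data satisfy (2), and*

$$\mu_-(t)>C_*Z_0(t)\qquad\text{for }0\le t<T, \tag{3}$$

*then (1) has a unique solution on $[0,T)$ with $U(0)=U_0$.*

In [1] the coefficients other than $\kappa$ are normalised, so that $C_*=C_{\Omega,\kappa_2}$. The text there takes $\nu_0=1$, while the weak formulation corresponds to $2\nu_0=1$. We allow arbitrary positive coefficients, which covers both.

### Previous work

Global weak solutions for large data were constructed by Mielke and Naumann [3], with a defect measure in the equation for $b$, and by Bulíček and Málek [4], for a reformulated system. Kosewski and Kubica [2] proved local existence in $H^2$. Local well-posedness was later obtained in fractional Sobolev spaces by Kosewski [5], and with $b$ allowed to vanish by Cuvillier, Fanelli and Salguero [6].

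The only proof of Theorem A that I know is the one in [1]. (My account of the literature is from memory.) That proof starts from the local theory of [2], pointwise bounds and uniqueness. It derives decay rates for $\|v\|$ and $\|b\|_{L^1}$. It then expands the twice-differentiated equations, estimates them term by term with a list of Gagliardo–Nirenberg inequalities, and concludes by a continuity argument.

### What is new

We deduce Theorem A from a simpler and stronger statement. Put

$$k=\min\{\nu_0,\kappa_1,\kappa_3\},\qquad \theta=\frac{k}{2C_p^2}.$$

**Theorem B.** *Let $\kappa>0$. There is $\varepsilon>0$, depending only on $\Omega$ and the coefficients, with the following property. If $T\in(0,\infty]$, the data satisfy (2), and*

$$
\omega_{\max}\le\varepsilon,\qquad \|\Delta U_0\|\,e^{-\theta M(t)}<\varepsilon\rho_-(t)\quad\text{for }0\le t<T, \tag{4}
$$

*then (1) has a unique solution on $[0,T)$ with $U(0)=U_0$. It satisfies $\|\Delta U(t)\|\le\|\Delta U_0\|e^{-\theta M(t)}$.*

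The simplification has three sources.

1. Hypothesis (3) forces the oscillation of $U$ to be small *relative to the means* $\bar\omega$ and $\bar b$. Only three terms of $Z_0$ are needed to see this.
2. We compare the errors with the current viscosity $\bar b/\bar\omega$ instead of its lower bound $\mu_-$. The size of $b$ then cancels, and the decay estimates for $\|v\|$ and $\|b\|_{L^1}$ become unnecessary.
3. One product estimate (Lemma 2) replaces both the term-by-term expansion and the appeal to [2].

The remaining ideas are known. The bounds in Lemma 1 go back to [3]. The $L^2$ uniqueness argument and the continuity argument for $\|\Delta U\|$ also appear in [1]. Freezing coefficients and contracting is a classical method for quasilinear parabolic equations. All these steps are proved below, using only textbook facts.

## 2. Notation

The letter $c$ denotes constants that depend only on $\Omega$ and the coefficients. A bar denotes the spatial mean. On $H^j$, $j\ge1$, we use the equivalent norm $\|f\|_{H^j}^2=|\bar f|^2+\|\nabla^jf\|^2$. Thus

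$$\|f-\bar f\|_{H^2}=\|\Delta f\|,\qquad \|\nabla f\|_{H^2}=\|\nabla\Delta f\|,\qquad \|\Delta f\|\le C_p\|\nabla\Delta f\|.$$

The Leibniz rule and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give

$$\|fg\|_{H^j}\le c\|f\|_{H^2}\|g\|_{H^j},\qquad j=1,2. \tag{5}$$

We also use the Lions–Magenes lemma [7, Ch. III, Lemma 1.2] in the following form. If $W\in L^2(0,\tau;H^3)\cap H^1(0,\tau;H^1)$, then $W\in C([0,\tau];H^2)$, the function $\|\Delta W\|^2$ is absolutely continuous, and

$$\tfrac12\tfrac{d}{dt}\|\Delta W\|^2=-(\nabla W_t,\nabla\Delta W). \tag{6}$$

In particular, solutions are continuous in space and time.

Let $P$ act on $v$ as the orthogonal projection onto divergence-free, mean-zero fields, and on $\omega,b$ as the identity. It commutes with derivatives and is bounded on each $H^j$. Set

$$
\begin{gathered}
SU=(2\nu_0Dv,\ \kappa_1\nabla\omega,\ \kappa_3\nabla b),\qquad G(U)=(0,\,0,\,\kappa_4|Dv|^2),\\
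Q(U)=v\cdot\nabla U+(0,\,\kappa\omega^2,\,b\omega).
\end{gathered}
$$

As long as $\omega>0$, system (1) is equivalent to

$$U_t=P\big[\operatorname{div}(\mu SU)+\mu G(U)-Q(U)\big],\qquad PU=U. \tag{7}$$

If $PU=U$, then $\operatorname{div}SU=K\Delta U$, where $K=\operatorname{diag}(\nu_0,\nu_0,\nu_0,\kappa_1,\kappa_3)\ge k$. The map $Q$ is quadratic, so (5) gives

$$\|Q(U)-Q(\tilde U)\|_{H^1}\le c\big(\|U\|_{H^2}+\|\tilde U\|_{H^2}\big)\|U-\tilde U\|_{H^2}. \tag{8}$$

## 3. Pointwise bounds and uniqueness

**Lemma 1.** *For data satisfying (2), there is at most one solution on $[0,T)$. It satisfies $\omega_-\le\omega\le\omega_+$ and $b\ge b_-$.*

*Proof.* **Bounds.** Let $[0,T_1)$ be the largest interval on which $\omega$ and $b$ are everywhere positive. By continuity, $T_1>0$. On this interval put

$$L_if=f_t+v\cdot\nabla f-\kappa_i\operatorname{div}(\mu\nabla f).$$

Suppose that $L_if+af\ge0$ with $a\ge0$, and that $f(0)\ge0$. Testing with $\min\{f,0\}$ gives $\frac d{dt}\|\min\{f,0\}\|^2\le0$, so $f\ge0$.

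Since $\omega_\pm'=-\kappa\omega_\pm^2$ and $b_-'=-\omega_+b_-$, we have

$$
\begin{aligned}
L_1(\omega-\omega_\pm)+\kappa(\omega+\omega_\pm)(\omega-\omega_\pm)&=0,\\
L_3(b-b_-)+\omega(b-b_-)&=\kappa_4\mu|Dv|^2+(\omega_+-\omega)b_- .
\end{aligned}
$$

Taking in turn $f=\omega-\omega_-$, $f=\omega_+-\omega$ and $f=b-b_-$ proves the bounds on $[0,T_1)$. Since $\omega_-$ and $b_-$ are positive at all times, continuity forces $T_1=T$.

**Uniqueness.** Let $U,\tilde U$ be solutions with the same data, let $W=U-\tilde U$, and fix $t_1<T$. On $[0,t_1]$ both solutions are bounded, and $\omega,\tilde\omega,\mu\ge m$ for some $m>0$. Moreover,

$$h=1+\|\nabla U\|_{L^\infty}+\|\nabla\tilde U\|_{L^\infty}\in L^2(0,t_1).$$

With constants $C$ depending on the two solutions, we have $|\mu-\tilde\mu|\le C|W|$ pointwise. Hence

$$
\begin{gathered}
|(\mu-\tilde\mu)S\tilde U|\le Ch|W|,\\
|\mu G(U)-\tilde\mu G(\tilde U)|+|Q(U)-Q(\tilde U)|\le C\big(h|\nabla W|+h^2|W|\big).
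\end{gathered}
$$

Also $SW:\nabla W\ge0$ pointwise, so $(\mu SW,\nabla W)\ge m(SW,\nabla W)\ge mk\|\nabla W\|^2$. Subtract the two copies of (7) and test with $W$:

$$\tfrac12\tfrac d{dt}\|W\|^2+mk\|\nabla W\|^2\le Ch\|W\|\|\nabla W\|+Ch^2\|W\|^2 .$$

Young's inequality gives $\frac d{dt}\|W\|^2\le Ch^2\|W\|^2$, and Grönwall's lemma gives $W=0$. ∎

## 4. Freezing the viscosity

Let $U_*=(0,\omega_*,b_*)$ be a constant state with $0<\omega_*\le1$ and $b_*>0$. Put

$$\mu_*=b_*/\omega_*,\qquad \rho_*=\min\{\omega_*,b_*\}\le1.$$

Equation (7) can be written as

$$
U_t-\mu_*K\Delta U=P\big[N(U)-Q(U)\big],\qquad N(U):=\operatorname{div}\big((\mu-\mu_*)SU\big)+\mu G(U). \tag{9}
$$

Note that $N(U_*)=0$. The constants in the next lemma do not depend on $U_*$.

**Lemma 2.** *There is $\delta_0=\delta_0(\Omega)\in(0,1]$ with the following property. Let $\delta\le\delta_0$, let $U,\tilde U\in H^3$ lie within $H^2$-distance $\delta\rho_*$ of $U_*$, and let $W=U-\tilde U$. Then $\omega,b>0$, $\|\mu\|_{H^2}\le c\mu_*$, and*

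$$
\|N(U)-N(\tilde U)\|_{H^1}\le c\mu_*\Big(\delta\|\nabla W\|_{H^2}+\rho_*^{-1}\|W\|_{H^2}\|\nabla\tilde U\|_{H^2}\Big). \tag{10}
$$

*Proof.* The functions $1-\omega/\omega_*$ and $1-b/b_*$ have $H^2$ norm at most $\delta$. For small $\delta_0$ this gives $\omega,b>0$ and $\|b\|_{H^2}\le2b_*$. By (5), the series $\omega_*/\omega=\sum_{n\ge0}(1-\omega/\omega_*)^n$ then converges in $H^2$, and $\|1/\omega\|_{H^2}\le2/\omega_*$. The same holds for $\tilde U$. Applying (5) to

$$\mu-\tilde\mu=\frac{b-\tilde b}{\omega}-\frac{\tilde b\,(\omega-\tilde\omega)}{\omega\tilde\omega}$$

gives

$$\|\mu-\tilde\mu\|_{H^2}\le c\mu_*\Big(\frac1{b_*}+\frac1{\omega_*}\Big)\|W\|_{H^2}\le c\,\frac{\mu_*}{\rho_*}\|W\|_{H^2}.$$

The case $\tilde U=U_*$ yields $\|\mu-\mu_*\|_{H^2}\le c\delta\mu_*$, and hence $\|\mu\|_{H^2}\le c\mu_*$.

Next, $|Dv|^2-|D\tilde v|^2=D(v+\tilde v):D(v-\tilde v)$, and $\|v\|_{H^2},\|\tilde v\|_{H^2}\le\delta$. So (5) gives

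$$\|G(U)-G(\tilde U)\|_{H^1}\le c\delta\|\nabla W\|_{H^2},\qquad \|G(\tilde U)\|_{H^1}\le c\|\nabla\tilde U\|_{H^2}.$$

Finally,

$$
\begin{aligned}
N(U)-N(\tilde U)={}&\operatorname{div}\big((\mu-\mu_*)SW\big)+\mu\big(G(U)-G(\tilde U)\big)\\
&+\operatorname{div}\big((\mu-\tilde\mu)S\tilde U\big)+(\mu-\tilde\mu)G(\tilde U).
\end{aligned}
$$

By (5) and the bounds above, the two lines are bounded in $H^1$ by the first and second terms on the right of (10), respectively. ∎

For $0<\varepsilon\le\delta_0$, call a state $U=PU\in H^2$ **$\varepsilon$-flat** if

$$0<\bar\omega\le\varepsilon,\qquad \bar b>0,\qquad \|\Delta U\|\le\varepsilon\min\{\bar\omega,\bar b\}.$$

Such a state lies within $H^2$-distance $\varepsilon\rho_*$ of its own mean $U_*=\bar U$. The next lemma is the main step.

**Lemma 3 (decay).** *Let $\varepsilon$ be small enough, depending only on $\Omega$ and the coefficients. Then any solution satisfies*

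$$
\frac d{dt}\|\Delta U\|^2\le-2\theta\,\frac{\bar b}{\bar\omega}\,\|\Delta U\|^2,\qquad \frac{d}{dt}\bar b\le c\,\bar b
$$

*at almost every time at which it is $\varepsilon$-flat.*

*Proof.* Fix such a time and use (9) with $U_*=\bar U(t)$, so that $\mu_*=\bar b/\bar\omega$. Since (9) is an algebraic rearrangement of (7), no time derivative of $U_*$ appears. Write $X=\|\Delta U\|$ and $J=\|\nabla\Delta U\|$, and recall that $X\le C_pJ$.

By (6), (9) and $PU=U$,

$$\tfrac12(X^2)'+k\mu_*J^2\le\|N(U)\|_{H^1}J+(\nabla Q(U),\nabla\Delta U).$$

Estimate (10) with $\tilde U=U_*$ and $\delta=\varepsilon$ gives $\|N(U)\|_{H^1}\le c\varepsilon\mu_*J$.

For the last term, expand $Q$ about the mean. Since $\bar v=0$,

$$Q(U)=Q(U-\bar U)+\big(0,\ 2\kappa\bar\omega\,\omega,\ \bar\omega\,b+\bar b\,\omega\big)+\text{a constant vector}.$$

By (8), $\|Q(U-\bar U)\|_{H^1}\le cX^2$. Integrating the linear terms by parts, we obtain

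$$
\begin{aligned}
(\nabla Q(U),\nabla\Delta U)&\le cX^2J-2\kappa\bar\omega\|\Delta\omega\|^2-\bar\omega\|\Delta b\|^2-\bar b\,(\Delta\omega,\Delta b)\\
&\le c(X+\bar b)J^2\le c\varepsilon\mu_*J^2 .
\end{aligned}
$$

The last step uses $X\le\bar b=\bar\omega\mu_*\le\varepsilon\mu_*$. Thus, for small $\varepsilon$,

$$\tfrac12(X^2)'\le-(k-c\varepsilon)\mu_*J^2\le-\tfrac k2\mu_*J^2\le-\theta\mu_*X^2.$$

For the second inequality, average the equation for $b$ and use $b\omega>0$ and $X^2\le\bar\omega$:

$$\bar b'\le c\|\mu\|_{L^\infty}\|\nabla v\|^2\le c\mu_*X^2\le c\bar b.\qquad ∎$$

**Lemma 4 (local existence).** *Let $\varepsilon$ be small enough, depending only on $\Omega$ and the coefficients. Then every $\varepsilon$-flat state $U_0$ is the initial value of a solution on some interval $[0,\tau)$. The time $\tau>0$ can be chosen uniformly for $(\bar\omega_0,\bar b_0)$ in a compact subset of $(0,\infty)^2$.*

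*Proof.* Take $U_*=\bar U_0$ and $\tau\le1/\mu_*$. Let $E$ be the Banach space of all $W=PW$ in $C([0,\tau];H^2)\cap L^2(0,\tau;H^3)$, with norm

$$\|W\|_E=\sup_{[0,\tau]}\|W\|_{H^2}+\mu_*^{1/2}\|\nabla W\|_{L^2(0,\tau;H^2)}.$$

Let $W_0=PW_0\in H^2$ and $F\in L^2(0,\tau;H^1)$. By Fourier series, the heat equation $W_t-\mu_*K\Delta W=PF$, $W(0)=W_0$, has a unique solution in $E\cap H^1(0,\tau;H^1)$. It satisfies

$$\|W\|_E\le c\big(\|W_0\|_{H^2}+\mu_*^{-1/2}\|F\|_{L^2(0,\tau;H^1)}\big). \tag{11}$$

Indeed, (6) and Young's inequality control $W-\bar W$, while $|\bar W'|\le|\bar F|$ and $\tau\le1/\mu_*$ control the mean.

For $\delta\le\delta_0$, let $\mathcal B$ be the closed ball in $E$ with centre $U_*$ and radius $\delta\rho_*$. For $U\in\mathcal B$, let $\Phi(U)$ solve this heat equation with $F=N(U)-Q(U)$ and initial value $U_0$. Every $U\in\mathcal B$ satisfies

$$\sup_{[0,\tau]}\|U\|_{H^2}\le2|U_*|,\qquad \mu_*^{1/2}\|\nabla U\|_{L^2(0,\tau;H^2)}\le\delta\rho_*.$$

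Therefore (8), (10) and (11) give, for $U,\tilde U\in\mathcal B$,

$$
\begin{aligned}
\|\Phi(U)-\Phi(\tilde U)\|_E&\le c_1\big(\delta+|U_*|\sqrt{\tau/\mu_*}\,\big)\|U-\tilde U\|_E,\\
\|\Phi(U_*)-U_*\|_E&\le c_1\big(\varepsilon\rho_*+|U_*|^2\sqrt{\tau/\mu_*}\,\big),
\end{aligned}
$$

where $c_1$ depends only on $\Omega$ and the coefficients.

Fix $\delta=\min\{\delta_0,1/(4c_1)\}$ and require $\varepsilon\le\delta/(4c_1)$. Then choose $\tau$ so small that the two right-hand sides are at most $\frac12\|U-\tilde U\|_E$ and $\frac12\delta\rho_*$. This choice is uniform for $(\omega_*,b_*)$ in a compact subset of $(0,\infty)^2$. Now $\Phi$ is a contraction of $\mathcal B$ into itself. Its fixed point solves (9), and hence (1). ∎

## 5. Proof of Theorem B

Fix $\varepsilon$ for which Lemmas 3 and 4 hold. By (2) and (4) at $t=0$, the state $U_0$ is $\varepsilon$-flat. Lemmas 4 and 1 give a unique solution on a maximal interval $[0,T^*)\subset[0,T)$. By Lemma 1,

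$$\bar\omega\le\varepsilon,\qquad \min\{\bar\omega,\bar b\}\ge\rho_-,\qquad \bar b/\bar\omega\ge\mu_- .$$

So $U(t)$ is $\varepsilon$-flat whenever

$$\|\Delta U(t)\|<\varepsilon\rho_-(t). \tag{12}$$

Inequality (12) holds at $t=0$. If it holds on $[0,t_1)$ with $t_1<T^*$, then Lemma 3 and (4) give

$$\|\Delta U(t_1)\|\le\|\Delta U_0\|e^{-\theta M(t_1)}<\varepsilon\rho_-(t_1).$$

Thus there is no first time at which (12) fails. By continuity, (12) and the asserted decay hold on all of $[0,T^*)$.

Suppose that $T^*<T$. By Lemmas 1 and 3, the pair $(\bar\omega,\bar b)$ stays in the compact set

$$[\omega_-(T^*),\,\varepsilon]\times[b_-(T^*),\ \bar b_0e^{cT^*}].$$

Hence Lemma 4 applies to every $U(t)$, $t<T^*$, with the same $\tau$. Restarting at a time $t>T^*-\tau$ extends the solution beyond $T^*$, a contradiction. Therefore $T^*=T$. ∎

## 6. Proof of Theorem A

We show that (3) implies (4) when $C_*$ is large. We have $\beta\ge|\Omega|b_-$, because $\|b_0\|_{L^1}\ge|\Omega|b_{\min}$ and $\omega_{\min}\le\omega_{\max}$. All terms of $Z_0$ are nonnegative. Keeping only $\beta$, $y/\omega_-$ and $\beta y/\omega_-^2$, we obtain from (3)

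$$
C_*\Big(|\Omega|\,b_-+\frac{y}{\omega_-}+\frac{|\Omega|\,b_-\,y}{\omega_-^2}\Big)<\frac{b_-}{\omega_+}\le\frac{b_-}{\omega_-}.
$$

Put $\eta=\max\{1,|\Omega|^{-1}\}/C_*$. The three terms give, in order, $\omega_+<\eta$, $y<\eta b_-$ and $y<\eta\omega_-$. Thus

$$\omega_{\max}<\eta,\qquad y(t)<\eta\rho_-(t)\quad\text{for }0\le t<T. \tag{13}$$

If $k\ge1$, then $\|\Delta U_0\|e^{-\theta M}\le y$, and (13) with $\eta=\varepsilon$ already gives (4).

For general $k$, we use (13) at an earlier time. Set

$$\alpha=\min\{1,\,2-1/\kappa\},\qquad \sigma=\min\{1,k\}^{1/\alpha}\in(0,1].$$

Here $\alpha>0$ because $\kappa>\frac12$. For $a,t\ge0$ we have $\sigma(1+at)\le1+a\sigma t\le1+at$. The formulas for $\omega_\pm$ and $b_-$ therefore give

$$\rho_-(\sigma t)\le\sigma^{-2}\rho_-(t),\qquad \mu_-(\sigma t)\le\sigma^{\alpha-1}\mu_-(t).$$

Integrating the second inequality gives $M(\sigma t)\le\sigma^\alpha M(t)\le kM(t)$. Hence, for $0\le t<T$,

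$$\|\Delta U_0\|e^{-\theta M(t)}\le y(\sigma t)<\eta\rho_-(\sigma t)\le\eta\sigma^{-2}\rho_-(t).$$

Choose

$$C_*=\frac{\max\{1,|\Omega|^{-1}\}}{\sigma^2\varepsilon},$$

so that $\eta=\sigma^2\varepsilon\le\varepsilon$. This constant depends only on $\Omega$ and the coefficients. Then (4) holds, and Theorem B gives the unique solution on $[0,T)$. ∎
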